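# Fubini and change of variables for motivic integrals on singular Artin stacks in any characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satriano and Usatine proved a motivic change of variables formula in characteristic zero for a birational map from a singular Artin stack to a variety, on a cylinder of arcs that maps bijectively. We prove a formula for morphisms between singular Artin stacks over $k[[t]]$, where $k$ is any field. It holds in any relative dimension and needs no injectivity on arcs. The proof does not use resolution of singularities. We also show that multiplicities of lifts must be motivic classes rather than integers, by disproving a conjecture of Satriano and Usatine as stated.

## 1. Introduction

### 1.1. Previous results

The main theorem of [SU3] is the following. Let $k$ be algebraically closed of characteristic $0$. Let $\mathcal X$ be a locally finite type Artin stack with affine stabilizers and separated diagonal, and let $Y$ be an irreducible finite type scheme. Let $\pi:\mathcal X\to Y$ be an isomorphism over a nonempty smooth open $U\subset Y$. Let $A$ be the set of arcs in a given cylinder whose generic point lies over $U$. Suppose that, over every field and on isomorphism classes, $A$ maps bijectively onto the arcs of $Y$ with generic point in $U$. Then, whenever $\mathbb L^f$ is integrable,
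$$\int_{\mathscr LY}\mathbb L^f\,d\mu_Y=\int_A\mathbb L^{f\circ\pi-\mathrm{ht}_{\mathcal X/Y}}\,d\mu_{\mathcal X,\dim Y}.\tag{1.1}$$

The proof reduces, by resolution of singularities, to the case of smooth $\mathcal X$ treated in [SU2]. In 2026 the smooth case was extended to arbitrary fields [SU5, §3]. In these formulas the target is a scheme, the morphism is birational, and the map on arcs is bijective.

There are also formulas for twisted arcs [Ya, SU4, SU5], Balwe's formula for $0$-truncated morphisms of higher stacks [Ba1, Theorem 7.2.5], and the Fubini theorem of Cluckers and Loeser for definable sets in characteristic $0$ [CL]. These concern different objects or classes of functions, and we neither use nor subsume them.

### 1.2. New results

From now on $k$ is **any** field, $F$ denotes an extension field of $k$, and $R=k[[t]]$, $R_F=F[[t]]$. A *stack* is a quasi-separated algebraic stack with affine stabilizers, locally of finite type over its base. (Quasi-separatedness is implicit in [SU3], where it is needed to form classes of stacks.) We do not assume flatness, reducedness, equidimensionality or a separated diagonal.

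Let $\pi:\mathcal X\to\mathcal Y$ be any morphism of stacks over $R$. Stacks over $k$ are included by base change. An *$F$-arc* of $\mathcal X$ is an object of $\mathcal X(R_F)$. Let $\mathscr L\mathcal X$ be the set of arcs up to isomorphism and field extension. For $A\subset\mathscr L\mathcal X$, let $A(F)$ be the groupoid of $F$-arcs in $A$. For an $F$-arc $y$ of $\mathcal Y$, put $\mathcal X_y=\mathcal X\times_{\mathcal Y}\operatorname{Spec}R_F$, and let $A_y\subset\mathscr L\mathcal X_y$ be the preimage of $A$.

An arc $x$ of $\mathcal X$ is called:

- *regular* if its generic point lies in the smooth locus of $\mathcal X/R$. We write $d(x)$ for the relative dimension there.
- *$\pi$-regular* if $\pi x$ is regular and the generic point of $x$ lies in the smooth locus of $\pi$. We write $r(x)$ for the relative dimension of $\pi$ there.
- *$\pi$-étale* if it is $\pi$-regular and $L_{\mathcal X/\mathcal Y}$ vanishes at its generic point.

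Write $\ell$ for length, and understand pullbacks of complexes as derived. For $\pi$-regular $x$, put
$$j(x)=\ell\big(H^0(x^*L_{\mathcal X/\mathcal Y})_{\rm tor}\big)-\ell\operatorname{coker}\big(H^0(x^*\pi^*L_{\mathcal Y/R})_{\rm tor}\to H^0(x^*L_{\mathcal X/R})_{\rm tor}\big).$$
For $\pi$-étale $x$, put
$$h(x)=\ell\, H^1(x^*L_{\mathcal X/\mathcal Y}),\qquad \mathrm{ht}(x)=j(x)-h(x).$$
This $\mathrm{ht}$ is the height function of [SU3].

A *function* on arcs assigns to each $F$-arc an element of the completed Grothendieck ring $\widehat{\mathcal M}_F$, compatibly with isomorphisms and field extensions. Section 5 defines step functions, integrable functions, and a measure zero set of *negligible* arcs.

**Theorem A (Fubini).** *Let $\Phi$ be an integrable function on the arcs of $\mathcal X$ that vanishes outside the $\pi$-regular arcs. For every non-negligible regular $F$-arc $y$ of $\mathcal Y$, the integral*
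$$\pi_*\Phi(y)=\int_{\mathcal X_y}\mathbb L^{j}\,\Phi\ \in\widehat{\mathcal M}_F$$
*exists. The function $\pi_*\Phi$ is integrable, and*
$$\int_{\mathcal X}\Phi=\int_{\mathcal Y}\pi_*\Phi .$$
*If $\Phi$ is a step function supported on a cylinder of $\pi$-regular arcs, then $\pi_*\Phi$ is defined at every arc and is a step function.*

For $\phi:A\to\mathbb Z\cup\{\infty\}$, call $\mathbb L^\phi$ *summable* if the sets $\phi^{-1}(n)$, $n\in\mathbb Z$, are measurable and $\sum_n\mathbb L^n\mu(\phi^{-1}(n))$ converges. This is the classical notion of integrability. As in [SU3], arcs with $\phi=\infty$ contribute $0$.

**Theorem B (change of variables).** *Let $A$ be a set of $\pi$-étale arcs and let $f:\mathscr L\mathcal Y\to\mathbb Z\cup\{\infty\}$. Put $\operatorname{mult}_A(y)=\int_{\mathcal X_y}1_A\mathbb L^{h}$ when this integral exists.*

*(a) If $1_A\mathbb L^{f\circ\pi-\mathrm{ht}}$ is integrable, then so is $\operatorname{mult}_A\cdot\mathbb L^f$, and*
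$$\int_A\mathbb L^{f\circ\pi-\mathrm{ht}}=\int_{\mathcal Y}\operatorname{mult}_A\cdot\mathbb L^f .$$
*If $y$ is an $F$-arc and $A_y$ consists of $q<\infty$ points, each represented by an $F$-arc of $\mathcal X_y$ with no nontrivial automorphism over $R_{\bar F}$, then $\operatorname{mult}_A(y)=q$.*

*(b) Suppose that $A$ is locally measurable, for example measurable or a union of cylinders. Suppose that $B\subset\mathscr L\mathcal Y$ and that $\pi$ induces an equivalence of groupoids $A(F)\to B(F)$ for every $F$. Then $\mathbb L^f$ is summable on $B$ if and only if $\mathbb L^{f\circ\pi-\mathrm{ht}}$ is summable on $A$. In that case*
$$\int_B\mathbb L^f=\int_A\mathbb L^{f\circ\pi-\mathrm{ht}}.$$

Formula (1.1) is a special case of Theorem B(b), as we check in §7.3. Part (b) extends it to singular stacks in every characteristic, to Artin stack targets with arbitrary affine generic stabilizers, and to morphisms over $k[[t]]$ that are neither birational nor representable. Part (a) removes bijectivity, and Theorem A removes equality of dimensions.

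Conjecture 1.1 of [SU1] predicts a non-injective formula whose multiplicity is the *number* of lifts of an arc. We recall the statement in §8.

**Theorem C.** *Conjecture 1.1 of [SU1] is false as stated. It fails for a linear quotient $[\mathbb A^6/O(2)]$.*

**Method and credits.** A motivic partition of unity on a smooth chart reduces Theorem A to affine schemes. There we compare two jet levels that are close enough for all equations to become linear. The linearization comes from Denef and Loeser [DL]. Integration on an atlas that is surjective on field-valued points appears in [Ba2]. Our step functions are modelled on the residual functions of [CLL], and evaluating motivic functions at points is in the spirit of [CH]. Lemma 7.1 extends the computation of jet stabilizers in [SU2, §4].

## 2. Motivic functions at finite level

Let $\mathcal M_F=K_0(\mathrm{Var}_F)[\mathbb L^{-1}]$. Write $\dim\gamma\le b$ if $\gamma$ is an integer combination of classes $\mathbb L^{-m}[W]$ with $\dim W-m\le b$. Let $\widehat{\mathcal M}_F$ be the separated completion. The function $\dim$ extends to it, is ultrametric, satisfies $\dim(\gamma\gamma')\le\dim\gamma+\dim\gamma'$, and does not increase under field extension.

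We use three standard facts about stacks of finite type over a field.

**(F1)** Such a stack $\mathcal S$ has a finite stratification by quotients $[Z/GL_q]$ with $Z$ a scheme ([Kr, Proposition 3.5.9], [HR, Proposition 2.6]). Its constructible subsets have additive classes in $\widehat{\mathcal M}_k$. The class $[GL_q]$ is a unit, and a $GL_q$-torsor over $\mathcal S$ has class $[GL_q][\mathcal S]$ [Ek].

**(F2)** $\dim[\mathcal S]=\dim\mathcal S$ [SU5, §2.3]. In particular, nonempty constructible sets have nonzero class.

**(F3)** For a point $s$, let $\dim s$ be the dimension of the closure of its underlying topological point. If $\mathcal T\to\mathcal S$ is a morphism, $E\subset|\mathcal T|$ is constructible and $s\in\mathcal S(F)$, then
$$\dim s+\dim E_s=\max\{\dim p: p\in E\text{ lies over }s\}.$$
For schemes this is additivity of transcendence degree, and (F1) reduces the general case to schemes.

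A *function* $\alpha$ on a $k$-stack $\mathcal S$ assigns to each $s\in\mathcal S(F)$ an element of $\widehat{\mathcal M}_F$, compatibly with isomorphisms and field extensions. It is *constructible* if it is a finite sum
$$\alpha(s)=\sum_i c_i[Z_{i,s}],$$
where $c_i\in\widehat{\mathcal M}_k$ and the $Z_i$ are finite type $k$-stacks mapping to $\mathcal S$. By (F1) the $Z_i$ may be taken to be schemes. Constructible functions are stable under sums, products and quasi-compact pullback.

**Lemma 2.1 (spreading out).** *Let $(S_n)_{n\ge l}$ be an inverse system of affine finite type $k$-schemes. Let $s$ be a point of the limit, with images $s_n$. Let $\alpha=\sum c_i[Z_i]$ be constructible on $S_l$, and suppose that its value over the residue field $\kappa(s)$ has dimension at most $b\in\mathbb Z$. Then some $s_n$ lies in a locally closed subscheme $T\subset S_n$ such that*
$$\dim\sum c_i[Z_i\times_{S_l}T']\le b+\dim T'$$
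*in $\widehat{\mathcal M}_F$, for every finite type $F$-scheme $T'$ with a $k$-morphism to $T$.*

*Proof.* Take the $Z_i$ to be schemes. Changing $c_i$ by an element of dimension at most $b-\dim Z_i$ affects neither hypothesis nor conclusion, so assume $c_i\in\mathcal M_k$. In $\mathcal M_{\kappa(s)}$ we then have an identity
$$\alpha(s)=\sum_\lambda\pm\mathbb L^{-m_\lambda}[W_\lambda],\qquad \dim W_\lambda\le b+m_\lambda .$$
The field $\kappa(s)$ is the filtered union of the rings $\mathcal O(T)$, where $T$ runs over the nonempty affine opens of the reduced closures of the $s_n$. The $W_\lambda$, the bounds on their fibre dimensions, and the finitely many isomorphisms and scissor relations that prove the identity all descend to some $T$ (EGA IV, §§8–9). Pull the descended identity back to $T'$. ∎

**Lemma 2.2.** *The element $\sum_{\mathcal S}\alpha:=\sum c_i[Z_i]$ depends only on the function $\alpha$.*

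*Proof.* Suppose the function is zero. The $Z_i$ map into a quasi-compact open substack. By (F1), after stratifying and pulling back to $GL_q$-torsors, we may assume that $\mathcal S$ is an affine scheme. Fix $b$ and apply Lemma 2.1 to the constant system. The constructible topology is compact, so finitely many of the resulting sets $T$ cover $\mathcal S$. Refining them to a partition gives $\dim\sum c_i[Z_i]\le b+\dim\mathcal S$. Let $b\to-\infty$. ∎

For $g:\mathcal T\to\mathcal S$ and $\alpha$ constructible on $\mathcal T$, put $g_!\alpha(s)=\sum_{\mathcal T_s}\alpha$. Directly from the definitions, $g_!\alpha$ is constructible and
$$\sum\nolimits_{\mathcal S}g_!\alpha=\sum\nolimits_{\mathcal T}\alpha,\qquad g_!(\alpha\cdot g^*\beta)=g_!\alpha\cdot\beta.\tag{2.1}$$
Together with Lemma 2.2, this lets us compute sums fibre by fibre.

## 3. Arcs and their invariants

For $n\ge1$, let $J_n\mathcal X$ be the Weil restriction of $\mathcal X\otimes R/t^n$ to $k$. This is $\mathscr L_{n-1}(\mathcal X)$ in the notation of [SU3], and $J_1\mathcal X=\mathcal X_k$. It is a stack, and $J_n$ preserves fibre products, finite type and smooth surjections ([Ry, §3], [SU1, §3]). We write $\theta_n(x)=x_n$ for truncation. The maps induced by a morphism on jets and on arcs keep the name of the morphism.

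A *cylinder of level $l$* is a set $\theta_l^{-1}(E)$, where $E$ is constructible in a quasi-compact open substack of $J_l\mathcal X$. These are the "small cylinders" of [SU3]. When working with finitely many cylinders, we may and do assume that all stacks are quasi-compact. A *chart* is a smooth surjection $u:U\to\mathcal X$ of constant relative dimension, with $U$ an affine scheme.

Let $u:\mathcal U\to\mathcal X$ be smooth and representable, and let $x$ be an $F$-arc of $\mathcal X$. By Hensel's lemma, every lift of $x_n$ to $J_n\mathcal U(F)$ extends to a lift of $x$. Hence
$$u(\theta_n^{-1}E)=\theta_n^{-1}(uE),\qquad u^{-1}(\theta_nC)=\theta_n(u^{-1}C).\tag{3.1}$$
By Chevalley's theorem, charts therefore send cylinders to cylinders. Give $\mathscr L\mathcal X$ the topology generated by the cylinders. Charts induce continuous open surjections.

**Lemma 3.1.** *Cylinders are compact and $\mathscr L\mathcal X$ is Hausdorff.*

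*Proof.* For an affine scheme $U$, our topology is the constructible topology of the affine scheme $\varprojlim J_nU$, which is compact Hausdorff. Compactness in general follows by taking a chart $u:U\to\mathcal X$.

Suppose that $x$ and $x'$ lie in the same cylinders, and lift them to $v,v'\in\mathscr LU$. Let $W$ be a chart of $U\times_{\mathcal X}U$. For cylinders $C\ni v$ and $C'\ni v'$, the cylinder $u(C)$ contains $x'$. So the cylinder of arcs of $W$ whose two projections lie in $C$ and $C'$ is nonempty. By compactness some arc of $W$ projects to $v$ and $v'$. Thus $x=x'$. Since cylinders are open and closed, the space is Hausdorff. ∎

For an $F$-arc $v$ of an affine scheme $U$, put $T_v=\operatorname{Hom}(v^*\Omega_{U/R},R_F)$. If $U\subset\mathbb A^N_R$, this is a saturated submodule of $R_F^N$. Its formation commutes with extension of $F$.

**Lemma 3.2.** *(a) Let $V\to\mathcal Y$ and $U\to\mathcal X\times_{\mathcal Y}V$ be charts, and let $\rho:U\to V$ be the induced map. An arc $v$ of $U$ is $\rho$-regular if and only if its image $x$ is $\pi$-regular. In that case*
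$$j_\pi(x)=j_\rho(v)=\ell\operatorname{coker}(d\rho:T_v\to T_{\rho v}).$$

*(b) The sets of regular, $\pi$-regular and $\pi$-étale arcs are open. The functions $d,r,j,h$ are locally constant on their domains.*

*Proof.* (a) The first claim holds because smoothness is smooth-local. For a smooth representable $\mathcal U\to\mathcal X$ over any base $\mathcal B$, and an arc $v$ over $x$, there is an exact sequence
$$0\to H^0(x^*L_{\mathcal X/\mathcal B})\to H^0(v^*L_{\mathcal U/\mathcal B})\to v^*\Omega_{\mathcal U/\mathcal X}.$$
The last module is free, so the first two have the same torsion. Together with flat base change, this gives $j_\pi(x)=j_\rho(v)$.

Put $M_U=v^*\Omega_{U/R}$ and $M_V=(\rho v)^*\Omega_{V/R}$, and use bars for their torsion-free quotients. The map $\bar M_V\to\bar M_U$ is injective, since $\rho$ is smooth at the generic point of $v$. The snake lemma gives
$$0\to\operatorname{coker}(M_{V,\rm tor}\to M_{U,\rm tor})\to v^*\Omega_{U/V}\to\bar M_U/\bar M_V\to0 .$$
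Thus $j_\rho(v)=\ell((\bar M_U/\bar M_V)_{\rm tor})$. By elementary divisors, this is the length of the cokernel of the dual map $d\rho$.

(b) We may work on charts. The arcs along which a given ideal has a given finite order form a cylinder. This proves openness and the claims for $d$ and $r$. It also proves the claim for $h$, which is the order of the zeroth Fitting ideal of the top cohomology sheaf $\mathcal H^1(L_{\mathcal X/\mathcal Y})$.

For $j$, embed $U\subset\mathbb A^N_R$, embed $V$ in an affine space, and write $\rho=(\rho_i)$ with polynomials $\rho_i$. Fix the values $s=N-d(v)$ and $d=d(\rho v)$. Let $\mathfrak a$ be the ideal generated by the coefficients of all forms $dg_1\wedge\dots\wedge dg_s$, with the $g_i$ in the ideal of $U$. Define $\mathfrak b$ in the same way from the forms
$$dg_1\wedge\dots\wedge dg_s\wedge d\rho_{i_1}\wedge\dots\wedge d\rho_{i_d}.$$
Let $\omega$ generate $\bigwedge^s\ker(R_F^N\to\bar M_U)$. Along $v$, the first family of forms spans $t^{\operatorname{ord}_v\mathfrak a}R_F\,\omega$. Wedging with $\omega$ is a split injection $\bigwedge^d\bar M_U\to\bigwedge^{s+d}R_F^N$. The image of $\bigwedge^d\bar M_V$ in $\bigwedge^d\bar M_U$ is generated by $t^j$ times a primitive vector. Hence $j=\operatorname{ord}_v\mathfrak b-\operatorname{ord}_v\mathfrak a$, with both orders finite. ∎

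## 4. Linearization and weighted charts

**Lemma 4.1.** *Let $X\subset\mathbb A^N_R$ be a closed subscheme, and let $C$ be a cylinder of regular arcs on which $d$ is constant. For every sufficiently large $c$, the cylinder $C$ has level $c+1$, and the following hold for all $m>c$ and all $F$.*

*(a) The set $\theta_mC$ is constructible, and each of its $F$-points lifts to an $F$-arc in $C$.*

*(b) Let $x\in C(F)$ and $m\le n\le 2m-c$. Modulo $t^n$, the set of $F$-arcs of $X$ congruent to $x$ modulo $t^m$ equals $x+t^mT_x$.*

*Proof.* Let $I$ be the ideal of $X$. By the Jacobian criterion, for each $x\in C$ there are $g=(g_1,\dots,g_{N-d})$ in $I$, a maximal minor $\Delta$ of the Jacobian matrix of $g$, and a polynomial $\eta$, such that $\eta I\subset(g)$ and $(\eta\Delta)(x)\ne0$.

By compactness, finitely many such triples suffice, and we may require $\operatorname{ord}(\eta\Delta)(x)\le c$ for one large $c$. These conditions have level $c+1$, so we can treat one triple at a time. Thus assume $C=\theta_{c+1}^{-1}(E)$, where $E$ is constructible and $\operatorname{ord}(\eta\Delta)\le c$ on $E$.

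Let $z\in R_F^N$ satisfy $\operatorname{ord}(\eta\Delta)(z)\le c$. Let $\mathsf J$ be the Jacobian matrix of $g$ at $z$. By Cramer's rule there is a matrix $\mathsf K$ over $R_F$ with $\mathsf{JK}=t^c\cdot\mathrm{id}$. Taylor expansion gives a polynomial map $Q$ over $R_F$ with
$$g(z+t^m\xi)=g(z)+t^m\mathsf J\xi+t^{2m}Q(\xi)=g(z)+t^m\mathsf J\,\sigma(\xi),$$
where $\sigma(\xi)=\xi+t^{m-c}\mathsf KQ(\xi)$. By the contraction principle, $\sigma$ is a bijection of $R_F^N$. Since $\eta(z+t^m\xi)\ne0$, the point $z+t^m\xi$ is an arc of $X$ exactly when $g$ vanishes on it.

Therefore $z\bmod t^m$ lifts to an $F$-arc if and only if $g(z)\in t^m\mathsf J(R_F^N)$. By faithful flatness this condition is insensitive to extending $F$, which gives the lifting claim in (a). The condition holds whenever $g(z)\equiv0\bmod t^{m+c}$. So $\theta_mC$ is the image of the preimage of $E$ in $J_{m+c}X$, and it is constructible.

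For (b), take $z=x$. The inclusion $T_x\subset\ker\mathsf J$ is an equality, since both modules are saturated of rank $d$. The arcs in question therefore form the set $x+t^m\sigma^{-1}(T_x)$. Finally, $\sigma$ is the identity modulo $t^{m-c}$. ∎

**Lemma 4.2 (weighted charts).** *A quasi-compact stack $\mathcal X$ over $R$ has a chart $u:U\to\mathcal X$, of some relative dimension $e$, and a constructible function $w$ on $U_k$ with the following properties. We also write $w$ for its pullbacks to jets and arcs.*

*(W1) Every $F$-arc of $\mathcal X$ lifts to an $F$-arc of $U$.*

*(W2) On $J_n\mathcal X$ we have $u_!w=\mathbb L^{en}$, for all $n\geq 1$.*

*(W3) For every $v\in J_nU(F)$, we have $\dim w(v)+\dim v\le\dim u(v)+en$.*

*Proof.* We first show that every $s\in\mathcal X_k(F)$ lifts to an affine scheme smooth over $\mathcal X$ (compare [LMB, Théorème 6.3]). Take any chart $U_0$. Then $s$ lifts to $U_0$ over a finite separable extension $F[T]/(p)$, of degree $a$ say. Let $P$ be the smooth $R$-scheme of monic separable polynomials of degree $a$, and let $P'\to P$ be the finite étale cover given by a universal root. Let $W$ be the Weil restriction of $U_0\times P'$ along $\mathcal X\times P'\to\mathcal X\times P$.

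Étale locally on $P$, the stack $W$ is the product of $P$ with the $a$-fold fibre power of $U_0$ over $\mathcal X$. So $W$ is a quasi-separated algebraic space, smooth over $\mathcal X$. The point $(s,p)$ lifts to $W(F)$, and it lifts further to an affine scheme étale over $W$ [Kn, II.6.4].

Now stratify $\mathcal X_k$ by reduced quotients $[Z/GL_q]$. Apply the first step to the generic points of each $Z$, spread out the lifts, and use noetherian induction. This partitions the schemes $Z$ into finitely many locally closed pieces $Z_i$, each of which lifts to an affine scheme smooth over $\mathcal X$.

Let $U$ be the disjoint union of these affine schemes and a chart. Multiply its components by affine spaces to make the relative dimension a constant $e$. Let $GL_{q_i}$ be the group of the stratum under $Z_i$, and put
$$w=\mathbb L^e\sum_i[GL_{q_i}]^{-1}[Z_i\to U_k].$$

Let $\xi\in J_n\mathcal X(F)$ have image $\xi_1\in\mathcal X_k(F)$. The fibres $Z_{i,\xi_1}$ partition a $GL_q$-torsor over $F$, and this torsor is trivial. So $\xi_1$ lifts to $U(F)$, and Hensel's lemma gives (W1).

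Put $Z_{i,n}=Z_i\times_{U_k}J_nU$. Since $u$ is smooth and representable, the map $(Z_{i,n})_\xi\to Z_{i,\xi_1}$ is a composite of $n-1$ maps whose fibres over field-valued points are affine $e$-spaces. Summing over $i$ gives (W2). The same description and (F3) give
$$\dim v+\dim(Z_{i,n})_v\le\dim u(v)+q_i^2+e(n-1).$$
Since $\dim [GL_q]^{-1}=-q^2$, this implies (W3). ∎

Property (W2) concerns fibres over field-valued points, so it is preserved by base change.

## 5. The integral

A *regular cylinder* is a cylinder of regular arcs. A *step function* is a function $\Phi=1_C\cdot(\alpha\circ\theta_l)$, where $C$ is a regular cylinder and $\alpha$ is constructible on $J_l\mathcal X$. Step functions are closed under sums and products. By splitting $C$ and extending additively, we may assume that $d$ is constant on $C$. For $n\ge l$, put $\Phi_n=1_{\theta_nC}\cdot\alpha$, a function on $J_n\mathcal X$.

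**Proposition 5.1.** *There is an integer $c(C)$, independent of $\alpha$ and $l$, with the following property. For $n>c(C)$ and $n\ge l$, the function $\Phi_n$ is constructible, and*
$$\int_{\mathcal X}\Phi:=\mathbb L^{-dn}\sum\nolimits_{J_n\mathcal X}\Phi_n$$
*depends only on the function $\Phi$. For any chart and weight satisfying (W2),*
$$\int_{\mathcal X}\Phi=\int_Uw\cdot u^*\Phi.\tag{5.1}$$

*Proof.* Suppose first that $\mathcal X$ is an affine scheme, and take $c$ from Lemma 4.1. For $n>c$, the fibres of $\theta_{n+1}C\to\theta_nC$ over field-valued points are affine $d$-spaces. So the expression is independent of $n$. Two presentations of $\Phi$ can be rewritten using the same $C$, by absorbing indicator functions into $\alpha$. By Lemma 4.1(a), they then give the same $\Phi_n$ for large $n$.

In general take a weighted chart. By (3.1), the set $\theta_nC=u(\theta_nu^{-1}C)$ is constructible for large $n$, and $u^*\Phi_n=(u^*\Phi)_n$. By (W2) and (2.1),
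$$\mathbb L^{-dn}\sum\Phi_n=\mathbb L^{-(d+e)n}\sum w\cdot(u^*\Phi)_n .$$
All claims now follow from the affine case. ∎

Put $\mu(C)=\int1_C$. By (F2), $\dim\mu(C)=\dim\theta_nC-dn$ for large $n$. For a regular arc $x$, define
$$\delta(x)=\inf\{\dim\mu(C): C\ni x\text{ a regular cylinder}\}\in\mathbb Z\cup\{-\infty\}.$$
The sets $\{\delta\le a\}$ for $a\in\mathbb Z$ are open. Compactness gives $\dim\mu(C)=\sup_C\delta$. Moreover,
$$\delta(x)=\lim_n\,\big(\dim x_n-n\,d(x)\big).\tag{5.2}$$
Indeed, if $C\ni x$, then $\dim x_n-nd\le\dim\mu(C)$ for large $n$. Conversely, for $n>c(C)$, the measure of $C\cap\theta_n^{-1}(\overline{\{x_n\}})$ has dimension $\dim x_n-nd$.

Call $x$ *negligible* if $\delta(x)=-\infty$. For any function $\Phi$, put
$$\nu(\Phi)=\sup_x\,\big(\dim\Phi(x)+\delta(x)\big),$$
where $x$ runs over the regular arcs over all fields. Values at negligible arcs play no role.

**Lemma 5.2.** *Let $\Phi$ be a step function.*

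*(a) We have $\dim\int\Phi\le\nu(\Phi)$.*

*(b) Let $O\subset\mathscr L\mathcal X$ be open and let $a\in\mathbb Z$. If $\dim\Phi(x)+\delta(x)\le a$ for all regular arcs outside $O$, then $\nu(\Phi-1_{C'}\Phi)\le a$ for some cylinder $C'\subset O$.*

*Proof.* Write $\Phi=1_C\cdot(\alpha\circ\theta_l)$ and take a weighted chart.

(a) By (W3) and (5.2), $\dim w(v)+\delta(v)\le\delta(uv)$. Hence $\nu(w\cdot u^*\Phi)\le\nu(\Phi)$. By (5.1) we may therefore assume that $\mathcal X$ is an affine scheme.

Let $a\ge\nu(\Phi)$ be an integer. For $x\in C$, taken over its residue field, choose $b\in\mathbb Z$ with $\dim\Phi(x)\le b$ and $\delta(x)\le a-b$. By Lemma 2.1 and the definition of $\delta$, there is a cylinder $C_x\subset C$ containing $x$ such that
$$\dim\int1_{C'}\Phi\le b+\dim\mu(C')\le a$$
for all cylinders $C'\subset C_x$. By compactness, $C$ is a finite disjoint union of such cylinders $C'$.

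(b) Let $K$ be the set of $v\in u^{-1}C$ with $\dim\Phi(uv)+\delta(uv)>a$, where $\Phi$ is evaluated over $\kappa(v)$. Lemma 2.1 and the semicontinuity of $\delta$ show that $K$ is closed. So $u(K)$ is a compact subset of $O$. Choose a cylinder $C'$ with $u(K)\subset C'\subset O$. By (W1), any $F$-arc in $C\smallsetminus C'$ lifts to an $F$-arc outside $K$. It therefore satisfies the required bound. ∎

A function $\Phi$ on the regular arcs is *integrable* if there are step functions $\Phi^{(i)}$ with $\nu(\Phi-\Phi^{(i)})\to-\infty$. By Lemma 5.2(a),
$$\int\Phi:=\lim_i\int\Phi^{(i)}$$
exists, is independent of choices, and has dimension at most $\nu(\Phi)$. We write $\int_A\Phi$ for $\int1_A\Phi$.

A set $A$ of regular arcs is *measurable* if, for each $a\in\mathbb Z$, it agrees on $\{\delta\ge a\}$ with some regular cylinder. Then $1_A$ is integrable. Comparison with these cylinders shows that $\mu(A):=\int1_A$ satisfies
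$$\dim\mu(A)=\sup\nolimits_A\delta.\tag{5.3}$$
In particular, the negligible arcs have measure zero. It also follows from (5.3) that a summable $\mathbb L^\phi$ is integrable, with integral $\sum_n\mathbb L^n\mu(\phi^{-1}(n))$.

Call $A$ *locally measurable* if each of its points lies in a cylinder $C$ with $A\cap C$ measurable. Then $A\cap\{\delta\ge a\}$ is open in $\{\delta\ge a\}$ for every $a$.

## 6. Proof of Theorem A

The central step identifies fibres at finite level with integrals over fibres, uniformly in the arc $y$.

**Proposition 6.1.** *Let $\Phi=1_C\cdot(\alpha\circ\theta_l)$, where $C$ is a cylinder of $\pi$-regular arcs on which $r$, $j$ and $d=d(\pi x)$ are constant. There is an $n_0$ such that, for all $n\ge n_0$, all $F$, and all $F$-arcs $y$ of $\mathcal Y$,*
$$(\pi_!\Phi_n)(y_n)=\mathbb L^{rn+j}\int_{\mathcal X_y}\Phi.\tag{6.1}$$

The right side makes sense because $C_y$ is a regular cylinder of $\mathcal X_y$, of relative dimension $r$.

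*Proof.* In Steps 1–3, $\mathcal X=X$ and $\mathcal Y=Y$ are affine schemes, embedded in affine spaces. The compact set $\pi(C)$ lies in a regular cylinder $D$ on which the relative dimension is $d$. Choose $c\ge l$ that works in Lemma 4.1 for both $C$ and $D$.

**Step 1: lifting.** *Let $n>c+2j$, let $x\in C(F)$, and suppose $\pi x\equiv y\bmod t^n$. Then there is $x'\in C(F)$ with $\pi x'=y$ and $x'\equiv x\bmod t^{n-j}$.*

By Lemma 4.1(b) for $Y$, we have $y\equiv\pi x+t^n\tau'\bmod t^{n+1}$ for some $\tau'\in T_{\pi x}$. By Lemma 3.2(a), $t^j\tau'=d\pi(\tau)$ for some $\tau\in T_x$. Since $n+1\le2(n-j)-c$, Lemma 4.1(b) gives an arc $x^{(1)}\in C(F)$ with
$$x^{(1)}\equiv x+t^{n-j}\tau\bmod t^{n+1}.$$
Taylor expansion gives $\pi x^{(1)}\equiv y\bmod t^{n+1}$. Repeat with $n+1,n+2,\dots$ and take the $t$-adic limit.

**Step 2: comparing two levels.** Call $(m,n)$ *admissible* if
$$m>c+j,\qquad m+j\le n\le2m-c .$$
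For such a pair, Step 1 shows that truncation gives a well-defined surjection
$$(\theta_nC)_{y_n}\longrightarrow\theta_m(C_y).\tag{6.2}$$
In particular its target is constructible.

Take a field-valued point of the target. After renaming the field, it is an $F$-point, and by Lemma 4.1(a) it lifts to some $x\in C(F)$. By Lemma 4.1 and the inequality $n\le 2m$, the fibre of (6.2) over this point is
$$\{x+t^m\tau:\ \tau\in T_x/t^{n-m}T_x,\quad \pi x+t^md\pi(\tau)\equiv y\bmod t^n\}.$$
The same description holds over every extension of $F$. These are affine linear equations over $F$ with a solution over some extension, so they define an affine space over $F$.

Because $T_x$ and $T_{\pi x}$ are saturated, the direction of this affine space is
$$\ker\big(T_x/t^{n-m}T_x\to T_{\pi x}/t^{n-m}T_{\pi x}\big).$$
The two lattices have ranks $d+r$ and $d$. Since $n-m\ge j$, the cokernel of the displayed map has dimension $j$. So the kernel has dimension $r(n-m)+j$. Summing $\alpha$ fibre by fibre gives
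$$\mathbb L^{-rn-j}(\pi_!\Phi_n)(y_n)=\mathbb L^{-rm}\sum\nolimits_{\theta_m(C_y)}\alpha.\tag{6.3}$$

**Step 3: uniform stabilization.** For $m>c+j$, both $(m,m+j+1)$ and $(m+1,m+j+1)$ are admissible. The left side of (6.3) does not involve $m$. So the right side is the same for all $m>c+j$, and it must equal $\int_{X_y}\Phi$. Taking $m=n-j$ proves (6.1) for all $n>c+2j$.

**Step 4: stacks.** Choose a chart $V\to\mathcal Y$ satisfying (W1). Every $y$ lifts to $V$ over the same field. By (3.1) and Lemma 3.2, base change to $V$ changes neither side of (6.1). So assume $\mathcal Y=V$.

Choose a weighted chart $(U,w)$ of $\mathcal X$, of relative dimension $e$, and put $\rho=\pi u$. Property (W2), applied to $U\to\mathcal X$ and to its base change $U_y\to\mathcal X_y$, gives
$$\pi_!\Phi_n=\mathbb L^{-en}\rho_!(w\cdot u^*\Phi)_n,\qquad \int_{\mathcal X_y}\Phi=\int_{U_y}w\cdot u^*\Phi .$$
On $u^{-1}C$, the morphism $\rho$ has relative dimension $r+e$ and the same value of $j$. The affine case for $\rho$ now gives (6.1). ∎

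**Corollary 6.2.** *The map $\pi$ is open on the set of $\pi$-regular arcs. If an arc $z$ of $\mathcal X_y$ maps to a $\pi$-regular arc $x$, then*
$$\delta_{\mathcal X}(x)\ge\delta_{\mathcal Y}(y)+\delta_{\mathcal X_y}(z)+j(x).\tag{6.4}$$

*Proof.* For $\Phi=1_C$ and large $n$, equation (6.1) reads
$$[(\theta_nC)_{y_n}]=\mathbb L^{rn+j}\mu(C_y).\tag{6.5}$$
By (F2), the set $C_y$ is nonempty exactly when $y_n\in\pi(\theta_nC)$. Hence $\pi(C)$ is a cylinder.

If $x\in C$, then (F3) and (6.5) give
$$\dim\theta_nC\ge\dim y_n+rn+j+\delta(z).$$
Subtract $(d+r)n$, let $n\to\infty$ using (5.2), and take the infimum over $C$. ∎

*Proof of Theorem A.* First let $\Phi$ be as in Proposition 6.1, and put $D=\pi(C)$. For large $n$,
$$\pi_*\Phi=1_D\cdot(\mathbb L^{-rn}\pi_!\Phi_n)\circ\theta_n,$$
which is a step function. Take also $n>c(D)$. Since $\pi_!\Phi_n$ is supported on $\theta_nD$, Proposition 5.1 and (2.1) give
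$$\int_{\mathcal Y}\pi_*\Phi=\mathbb L^{-(d+r)n}\sum\pi_!\Phi_n=\mathbb L^{-(d+r)n}\sum\Phi_n=\int_{\mathcal X}\Phi .$$
By Lemma 3.2(b) and additivity, this proves the theorem for all step functions supported on cylinders of $\pi$-regular arcs.

For general $\Phi$, Lemma 5.2(b) provides step functions $\Phi^{(i)}$ of this kind with $a_i:=\nu(\Phi-\Phi^{(i)})\to-\infty$. Let $y$ be regular and non-negligible. By (6.4),
$$\nu_{\mathcal X_y}\big(\mathbb L^j(\Phi-\Phi^{(i)})\big)\le a_i-\delta(y).$$
Thus $\mathbb L^j\Phi$ is integrable on $\mathcal X_y$, and
$$\dim\big(\pi_*\Phi(y)-\pi_*\Phi^{(i)}(y)\big)+\delta(y)\le a_i .$$
As a pointwise limit of functions, $\pi_*\Phi$ is compatible with field extension. Extend it by zero to the remaining arcs. The last inequality says that $\nu(\pi_*\Phi-\pi_*\Phi^{(i)})\le a_i$. So $\pi_*\Phi$ is integrable, and the equality of integrals passes to the limit. ∎

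## 7. Proof of Theorem B

### 7.1. The measure of a single lift

**Lemma 7.1.** *Let $y$ be an $F$-arc of $\mathcal Y$, and let $z$ be an $F$-arc of $\mathcal X_y$ lying over a $\pi$-étale arc $x$. Put $h=h(x)$. Then $\{z\}$ is a cylinder in $\mathscr L\mathcal X_y$, and $\delta(z)=-h$. If $z$ has no nontrivial automorphism over $R_{\bar F}$, then $\mu(\{z\})=\mathbb L^{-h}$.*

*Proof.* Near the generic point of $z$, the stack $\mathcal X_y$ is Deligne–Mumford and étale over $R_F$. So the section $z:\operatorname{Spec}R_F\to\mathcal X_y$ is étale at the generic point. Corollary 6.2, applied to this morphism over the ground field $F$, shows that $\{z\}$ is open. Hence it is a cylinder.

Let $G$ be the automorphism group space of $z$ over $R_F$. The residual gerbe of $z_n$ is $BJ_nG$, so $\mu(\{z\})=[BJ_nG]$ for large $n$.

Let $\Lambda$ be the pullback of $\Omega_{G/R_F}$ along the identity section. The map $G\to\operatorname{Spec}R_F$ is a base change of $z$, and the cotangent complex of $z$ is $z^*L_{\mathcal X_y/R_F}[1]$. Hence $\Lambda\cong H^1(z^*L_{\mathcal X_y/R_F})$. On charts as in Lemma 3.2, the sheaf $\mathcal H^1(L_{\mathcal X/\mathcal Y})$ is the cokernel of $\Omega_{U/V}\to\Omega_{U/(\mathcal X\times_{\mathcal Y}V)}$, so its formation commutes with base change. Therefore $\Lambda$ has length $h$.

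For $m\le n\le2m$, the kernel of $J_nG\to J_mG$ is the vector group associated with $\operatorname{Hom}(\Lambda,t^mR_F/t^nR_F)$. It has dimension $h$ when $n-m\ge h$. The Lie algebra of $J_nG$ is $\operatorname{Hom}(\Lambda,R_F/t^n)$, which then also has dimension $h$. Consequently, for $n\ge2h+2$, the group $J_nG$ is smooth of dimension $h$, with identity component
$$(J_nG)^0=\ker(J_nG\to J_{n-h}G)=\ker(J_nG\to J_{n-h-1}G)\cong\mathbb G_a^h.\tag{7.1}$$
This proves $\delta(z)=-h$.

Let $\Gamma_n$ be the image of $J_nG(\bar F)$ in $J_{n-h}G(\bar F)$. By (7.1), it is the finite group of geometric components of $J_nG$, and truncation $\Gamma_{n+1}\to\Gamma_n$ is injective. So these maps are eventually bijective. For large $n$ we obtain
$$\Gamma_n\cong\varprojlim_m\Gamma_m\subset\varprojlim_m J_mG(\bar F)=G(R_{\bar F}).$$
If the last group is trivial, then $J_nG\cong\mathbb G_a^h$ for large $n$. Its classifying stack has class $\mathbb L^{-h}$. ∎

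### 7.2. The formulas

*Proof of Theorem B(a).* Apply Theorem A to $\Phi=1_A\mathbb L^{f\circ\pi-\mathrm{ht}}$. Since $j-\mathrm{ht}=h$, we have $\pi_*\Phi=\operatorname{mult}_A\cdot\mathbb L^f$. By Lemma 7.1, each rational lift without automorphisms contributes exactly $1$ to $\operatorname{mult}_A(y)$. ∎

*Proof of Theorem B(b).* Let $y\in B(F)$. For every extension $F'/F$, the groupoid $A_y(F')$ is a fibre of the equivalence $A(F')\to B(F')$, and so it is trivial. Thus $A_y$ is one rational point without automorphisms. Hence $\operatorname{mult}_A=1_B$. By part (a), it remains only to prove that the two summability conditions are equivalent.

We first claim that
$$\delta(x)\ge\delta(\pi x)+\mathrm{ht}(x)\quad\text{for all $\pi$-étale }x,\text{ with equality for }x\in A.\tag{7.2}$$
Let $x$ be an $F$-arc, put $y=\pi x$, and let $z$ be the corresponding $F$-arc of $\mathcal X_y$. The inequality follows from (6.4) and Lemma 7.1.

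Now let $x\in A$. Choose a cylinder $C\ni x$ of $\pi$-étale arcs on which $d$, $j$ and $h$ are constant. The set $C_y\smallsetminus\{z\}$ is compact. Its image in $\mathscr L\mathcal X$ misses $x$, because $A_y=\{z\}$. By Lemma 3.1 we can shrink $C$ so that $C_y=\{z\}$. Then (F3) and (6.5) give $\dim x_n\le\dim y_n+j-h$ for large $n$. Together with (5.2), this proves (7.2).

For $a\in\mathbb Z$, put
$$P_a(\mathcal X)=\{(x,n): x\text{ regular},\ n\in\mathbb Z,\ \delta(x)+n\ge a\},$$
where $\mathbb Z$ is discrete. The compact open subsets of $P_a(\mathcal X)$ are exactly the traces of finite unions of sets $C\times\{n\}$, with $C$ a regular cylinder. By (5.3), we obtain the following criterion:

> $\mathbb L^\phi$ is summable if and only if, for every $a$, the graph of $\phi$ meets $P_a$ in a compact open subset of $P_a$.

Let $O$ be the open set of $\pi$-étale arcs. On $O\times\mathbb Z$ define
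$$p(x,n)=(\pi x,\ n+\mathrm{ht}(x)).$$
This map is continuous and open, by Lemma 3.2 and Corollary 6.2. Put $Q_a=(A\times\mathbb Z)\cap P_a(\mathcal X)$. It is open in $P_a(\mathcal X)$, since $A$ is locally measurable. By (7.2),
$$p(Q_a)\subset P_a(\mathcal Y),\qquad p^{-1}(P_a(\mathcal Y))\subset P_a(\mathcal X).$$

An open subset of $Q_a$ has the form $O'\cap P_a(\mathcal X)$ with $O'$ open in $O\times\mathbb Z$. By the two inclusions, its image is $p(O')\cap P_a(\mathcal Y)$, which is open in $P_a(\mathcal Y)$. Also $p$ is injective on $Q_a$. So $p$ is a homeomorphism from $Q_a$ onto an open subset of $P_a(\mathcal Y)$.

This homeomorphism carries the trace of the graph of $(f\circ\pi-\mathrm{ht})|_A$ onto the trace of the graph of $f|_B$. The criterion completes the proof. ∎

### 7.3. Recovering formula (1.1)

Assume the hypotheses of §1.1 and put $B=\mathscr LY\smallsetminus\mathscr L(Y\smallsetminus U)$. The set $A$ is a union of our cylinders and consists of $\pi$-étale arcs. An automorphism of an arc in $A$ is generically trivial, and so it is trivial because the diagonal is separated. Thus the bijections on isomorphism classes are equivalences of groupoids. It remains to compare the measures.

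In [SU3], a cylinder is *$d$-convergent* if it is small and $\mathbb L^{-dn}[\theta_nC]$ converges. A set is *$d$-measurable* if, for every $\varepsilon>0$, it differs from a $d$-convergent cylinder only within a union of $d$-convergent cylinders whose measures have norm less than $\varepsilon$. The norm is $\exp\circ\dim$.

Regular cylinders of relative dimension $d$ are $d$-convergent, with the same measure. By the definition of $\delta$, a set of arcs with $d(x)=d$ that is measurable in our sense is therefore $d$-measurable, with the same measure.

Conversely, let $S\subset\mathscr LY$ be measurable in the classical sense. Let $N_e$ be the cylinder of arcs with order of contact at least $e$ with $Y\smallsetminus U$. Then $\mu_Y(N_e)\to0$ [DL, Lemma 4.4]. Removing $N_e$ from a cylinder that approximates $S$ leaves a regular cylinder. A regular arc in any cylinder $C'$ satisfies $\delta\le\dim\mu_Y(C')$. Hence $S\cap B$ is measurable in our sense, with measure $\mu_Y(S)$.

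Applying these comparisons to the level sets of $f$ and of $f\circ\pi-\mathrm{ht}$ shows that Theorem B(b) implies (1.1).

**Remark 7.2.** For stack targets, a bijection on isomorphism classes is not enough in Theorem B(b). Let $\pi:B\mathbb G_{a,R}\to B\mathbb G_{a,R}$ be induced by multiplication by $t$. It is an isomorphism on generic fibres. Each side has one isomorphism class of arcs over every field, and total measure $1$. But $j=0$ and $h=1$, so $\int\mathbb L^{-\mathrm{ht}}=\mathbb L$. Here $\operatorname{mult}=\mathbb L$, in agreement with part (a).

## 8. Proof of Theorem C

Let $k$ be algebraically closed of characteristic $0$. Conjecture 1.1 of [SU1] concerns a smooth irreducible stack with a good moduli space $\pi:\mathcal X\to Y$. It assumes that $Y$ is a separated log-terminal scheme, that $\pi$ is an isomorphism over a nonempty open set, and that the exceptional locus has codimension at least $2$.

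For a measurable set $\mathcal C$ of arcs of $\mathcal X$, let $\operatorname{sep}_{\pi,\mathcal C}(y)$ count the isomorphism classes of lifts of $y$ in $\mathcal C$. Suppose this number is finite almost everywhere. The conjecture asserts that it is a measurable function and that, for every measurable $D\subset\mathscr LY$,
$$\mu_{\mathcal X}(\mathcal C\cap\pi^{-1}D)=\int_D\operatorname{sep}_{\pi,\mathcal C}\,d\mu_Y^{\rm Gor}.\tag{8.1}$$
When $Y$ is Gorenstein, the Gorenstein measure $\mu_Y^{\rm Gor}$ takes values in $\widehat{\mathcal M}_k$.

**The stack.** Let $W$ be a vector space of dimension $3$. Let $G=O(2)=\mathbb G_m\rtimes\mathbb Z/2$ act on $W\oplus W$ by $\lambda(a,b)=(\lambda a,\lambda^{-1}b)$ and by exchanging $a$ and $b$. Put $\mathcal X=[(W\oplus W)/G]$, a smooth stack of dimension $5$.

By the fundamental theorems of invariant theory for $O(2)$, its good moduli space is the cubic hypersurface $Y\subset\operatorname{Sym}^2W$ of tensors of rank at most $2$, with $\pi(a,b)=ab$. The variety $Y$ is Gorenstein and has rational singularities [Bo], so it is canonical.

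Over the rank $2$ locus $Y_2$, the independent pairs $(a,b)$ form a $G$-torsor, so $\pi$ is an isomorphism there. The dependent pairs have codimension $2$. Thus the hypotheses of the conjecture hold.

**The lifts.** Let $D$ be the cylinder of arcs $tq$ of $Y$ with $q(0)\in Y_2$, and let $\mathcal C=\pi^{-1}D$. A lift of an $F$-arc $tq$ is a $G$-torsor over $R_F$ with an equivariant map $(a,b)$ to $W\oplus W$ such that $ab=tq$.

At each geometric point of the special fibre of the torsor, exactly one of $a$ and $b$ vanishes. This gives a reduction of the torsor to $\mathbb G_m$ over $F$, and hence over $R_F$. So the torsor is trivial.

Every lift therefore has the form $(ta',b)$ with $a'b=q$, and this form is unique up to $R_F^\times$. The isomorphism classes of lifts correspond to the $F$-points over $q(0)$ of the étale double cover
$$\{\text{independent pairs}\}/\mathbb G_m\longrightarrow Y_2 .$$
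Hence $\operatorname{sep}_{\pi,\mathcal C}$ takes only the values $0$ and $2$, whichever field is used to count lifts. If the conjecture held, the right side of (8.1) would lie in $2\widehat{\mathcal M}_k$.

**The measure.** For $n\ge2$, the set $\theta_n\mathcal C$ is the quotient by $J_n\mathbb G_m$ of the variety of pairs $(ta',b)\bmod t^n$ with $a'(0)$ and $b(0)$ independent. The group $J_n\mathbb G_m$ is special, so
$$\mu_{\mathcal X}(\mathcal C)=\mathbb L^{-5n}\,\frac{(\mathbb L^3-1)(\mathbb L^3-\mathbb L)\,\mathbb L^{6n-9}}{(\mathbb L-1)\,\mathbb L^{n-1}}=\mathbb L^{-7}(\mathbb L^3-1)(\mathbb L+1).$$
Under the Poincaré realization $\widehat{\mathcal M}_k\to\mathbb Z((T^{-1}))$, which sends $\mathbb L$ to $T^2$, this element has leading coefficient $1$. So it does not lie in $2\widehat{\mathcal M}_k$, and the conjecture fails. ∎

The failure comes from monodromy: the double cover is connected, and an integer count of lifts cannot record this. Theorem B(a) applies to this example, with the motivic multiplicity $\operatorname{mult}_{\mathcal C}$ in place of the count.
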